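\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rem}[defn]{Remark}
\newtheorem{exam}[defn]{Example}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\medskip}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}

\begin{document}

\noindent
{\Large\bf Existence and uniqueness of invariant profile measures for driven exclusion processes on $\Z^d$}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.}
We study exclusion processes on $\Z^d$, $d\ge2$, whose finite range jump rates are symmetric apart from a drift along the first coordinate axis. Bramson and Liggett left open for which directions $v$ there is an invariant $v$-profile measure, that is, a flat stationary interface with normal $v$ between an empty and a full region. They also suggested that every extremal invariant measure is homogeneous orthogonally to some direction. For the above processes we answer the first question completely: exactly the directions with $v_1>0$ occur, rational or not, and we determine all corresponding measures. For $d=2$ we confirm the suggestion for all measures whose density passes from $0$ to $1$ along a single line parallel to the drift, without any homogeneity or moment assumption. For $d=3$ we do so under a bound on the size of the interface. The last two results rest on the recurrence of the transversal random walk.}

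\section{Introduction}
A basic problem for a conservative particle system is to find all of its invariant measures. For the asymmetric exclusion process much is known about it in one dimension and little in higher dimensions. This article is concerned with the invariant measures that describe an interface between an empty and a full region.

Consider the exclusion process on $\{0,1\}^{\Z^d}$ with generator
\begin{equation}\label{gen}
Lf(\eta)=\sum_{z,z'}p(z'-z)\,\eta(z)(1-\eta(z'))\big(f(\pi_{\{z,z'\}}\eta)-f(\eta)\big),
\end{equation}
where $\pi_{\{z,z'\}}$ exchanges the values at $z$ and $z'$, and let $m=\sum_z zp(z)$. For $d=1$ and nearest neighbor jumps, the invariant measures are determined in \cite{Li76} by coupling a measure with its translate. For irreducible finite range $p$ with $m>0$, a blocking measure is constructed in \cite{BM}. By \cite{BLM}, its translates and the Bernoulli measures are the only extremal invariant measures. Systems of finitely many lanes are studied in \cite{ABBS}.

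For $d\ge2$, the role of blocking measures is taken by the $v$-profile measures of Bramson and Liggett (Definition \ref{defprofile}). The following is shown in \cite{BL}, mostly for $v\in\Z^d$:
\begin{itemize}
\item the invariant product measures with densities in $(0,1)$ can be listed, and they are $v$-profile measures for special directions $v$ only (Theorems 2 and 3);
\item there is no invariant $v$-profile measure if $\langle m,v\rangle<0$ (Theorem 4);
\item if a continuous family of extremal invariant $v$-profile measures exists, then there are no other extremal ones (Theorem 6).
\end{itemize}
This leaves open whether all directions with $\langle m,v\rangle>0$ occur. Moreover, it is suggested in \cite[Section 1]{BL} that each extremal invariant measure is $v$-homogeneous for some $v\in\R^d$.

We treat both questions under assumption {\bf (H)} of Section \ref{frame}, in which $p(z)=p(-z)$ except for $z=\pm e_1$. This covers the nearest neighbor process driven along an axis, which is the infinite temperature case of the driven lattice gas of \cite{KLS}. Under {\bf (H)}, product measures yield only the direction $v=e_1$, and we know of no earlier existence result for any other direction.

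Our main results are Theorems \ref{mainA} and \ref{mainB}. The first states, for all $d\ge2$, that an invariant $v$-profile measure exists if and only if $\langle m,v\rangle>0$. For $v=(1,b)$ the extremal ones form a family $\mu_{b,c}$, $c\in\R$. The second states that for $d=2$ every invariant measure whose density passes from $0$ to $1$ along the first axis is a mixture of the $\mu_{b,c}$, $(b,c)\in\R^2$. Theorem \ref{mainC} is a version for $d=3$ under an extra bound. We do not treat kernels that are asymmetric in several directions. Nor do we classify invariant measures with other densities at infinity, so the suggestion of \cite{BL} remains open for those.

The uniqueness argument follows the scheme of Lee and Trutnau \cite{LT}. From two infinitesimally invariant densities $\rho,\rho_1$ of an elliptic operator they form the bounded co-excessive function $\rho/(\rho+\rho_1)$, which recurrence forces to be constant. Distinct extremal invariant measures of \eqref{gen} are mutually singular, so this ratio is of no use here. We replace it by the expected number $U(y)$ of sites on the line $\Z\times\{y\}$ at which two coupled stationary configurations differ. Under {\bf (H)}, if $U$ is bounded, then $\sup U-U$ is excessive for a symmetric random walk on $\Z^{d-1}$. If this walk is recurrent, $U$ is constant and the two measures are ordered. For $d=2$ we dispense with the boundedness of $U$, by building from an entropy estimate a coupling of a measure and its translate with few discrepancies.

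The coupling method is due to \cite{Li76}, and it is combined with recurrence for the zero range process in \cite{An}. The entropy estimate adapts the method of \cite{HS}. The comparison with a Bernoulli measure in Lemma \ref{tight} is of the kind used in \cite{Re}, and uniqueness among $v$-profile measures follows the pattern of \cite[Theorem 6]{BL}. That recurrence makes interfaces flat is familiar from De Giorgi's conjecture \cite{BCN,GG}, and that ordered translates determine a slope is familiar from \cite{Mo}.

\section{Framework}\label{frame}
We write $z=(x,y)\in\Z\times\Z^{d-1}$ and call $\Z\times\{y\}$ the line $y$. The maximum norm is $|\cdot|$ and the Euclidean norm is $\|\cdot\|$. The following condition is in force in all sections.

\medskip\noindent
{\it {\bf (H):} $d\ge2$ and $p(z)=s(z)+\gamma 1_{\{z=e_1\}}$, where $\gamma>0$ and $s\ge0$ is symmetric, vanishes outside $\{0<|z|\le\ell\}$, and satisfies $s(e_i)>0$ for $2\le i\le d$.}

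\medskip\noindent
Thus $m=\gamma e_1$. Put
$$
Sf(z)=\sum_{z'}s(z'-z)(f(z')-f(z)),\qquad \nabla^\pm f(z)=\pm(f(z\pm e_1)-f(z)).
$$
On functions of $y$ alone, $S$ acts as the generator $\Delta$ of an irreducible symmetric random walk on $\Z^{d-1}$, the {\it transversal walk}. It is recurrent if and only if $d\le3$. Let $P_t=e^{t\Delta}$, and let $g_t$ be its law at time $t$ when started at $0$.

We use the following standard facts (see \cite[Chapters I and VIII]{Li85}). $L$ generates a Feller semigroup $(T_t)$. A probability measure $\mu$ is invariant if and only if $\mu(Lf)=0$ for all local $f$. Each invariant measure is a unique mixture of extremal ones, and these are the ones with an ergodic stationary process. For a probability measure $\nu$ let $\nu G_\eps=\eps\int_0^\infty e^{-\eps t}\nu T_t\,dt$. Then
\begin{equation}\label{abel}
\nu G_\eps(Lf)=\eps\big(\nu G_\eps(f)-\nu(f)\big),\qquad \nu G_\eps T_t(f)\le e^{\eps t}\nu G_\eps(f)\quad(f\ge0),
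\end{equation}
and limit points as $\eps\to0$ are invariant. The same facts hold for the {\it basic coupling} $(\eta_t,\zeta_t)$, in which both configurations use the same Poisson clock of rate $p(z'-z)$ for jumps from $z$ to $z'$. This coupling preserves the order. We write $\mu\le\mu'$ for stochastic domination, and call $\mu,\mu'$ {\it comparable} if $\mu\le\mu'$ or $\mu'\le\mu$. The law of $\eta(\cdot+z)$ under $\mu$ is $\tau_z\mu$.

For a given law of $\eta$ put
$$
\rho(z)=\Pr(\eta(z)=1),\quad \chi(z)=\Pr(\eta(z)=1,\eta(z+e_1)=0),\quad a(z)=\sum_{i=1}^d\Pr(\eta(z)\ne\eta(z+e_i)).
$$

\begin{defn}\label{defprofile}
Let $v\in\R^d\setminus\{0\}$. As in \cite{BL}, $\mu$ is called $v$-homogeneous if for each finite $I\subset\Z^d$ there is $f_I\in C(\R)$ with $\mu(\eta\equiv1\text{ on }z+I)=f_I(\langle v,z\rangle)$ for all $z$. It is called a $v$-profile measure if in addition $\rho(z)\to0$ as $\langle v,z\rangle\to-\infty$ and $\rho(z)\to1$ as $\langle v,z\rangle\to\infty$.
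\end{defn}

Along the evolution we have
\begin{equation}\label{cont}
\partial_t\rho=S\rho-\gamma\nabla^-\chi,\qquad 0\le\chi(z)\le\rho(z)\wedge(1-\rho(z+e_1)).
\end{equation}
In particular, there is $C$ such that for every invariant measure and every finite interval $I\subset\Z$,
\begin{equation}\label{rowsum}
\Big|\Delta\sum_{x\in I}\rho(x,\cdot)\Big|\le C .
\end{equation}
For the basic coupling let $u^+(z)=\Pr(\eta(z)>\zeta(z))$, $u^-(z)=\Pr(\eta(z)<\zeta(z))$ and $u=u^++u^-$. Put
\begin{align*}
A(z)&=\sum_{z'}p(z-z')\Pr\big((\eta(z)-\zeta(z))(\eta(z')-\zeta(z'))=-1\big),\\
J^+(z)&=\gamma\Pr\big(\eta(z)>\zeta(z),\,\eta(z+e_1)=0\big)-\gamma\Pr\big(\eta(z)=\zeta(z)=1,\,\eta(z+e_1)>\zeta(z+e_1)\big),
\end{align*}
and define $J^-$ by exchanging $\eta$ and $\zeta$. Thus $A$ measures the annihilation of discrepancies of opposite sign. Going through the possible states of a pair of sites gives
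\begin{equation}\label{disc}
\begin{gathered}
\partial_tu^\pm=Su^\pm-\nabla^-J^\pm-A,\\
|J^\pm(z)|\le\gamma\big(u^\pm(z)+u^\pm(z+e_1)\big),\qquad J^+-J^-=\gamma(\chi^\eta-\chi^\zeta).
\end{gathered}
\end{equation}
We will test \eqref{disc} with $w_M(z)=\exp\big(-|x|/M^2-\sqrt{1+\|y\|^2/M^2}\big)$, $M=1,2,\dots$ Since $s$ is symmetric, there is a constant $K_0$ with
\begin{equation}\label{weight}
|Sw_M|+\gamma|\nabla^+w_M|+\gamma|\nabla^-w_M|\le\lambda_Mw_M,\qquad\lambda_M:=K_0M^{-2}.
\end{equation}
The next lemma goes back to \cite{Li76}.

\begin{lem}\label{order}
Let $\mu,\mu'$ be invariant and $\mu'$ extremal. If they have an invariant coupling with $A\equiv0$, then almost every extremal component of $\mu$ is comparable with $\mu'$.
\end{lem}
\begin{proof}
Suppose $(\eta,\zeta)$ has discrepancies of both signs. Then two discrepancies of opposite sign are joined by a self-avoiding path with steps in $\{e_1,\pm e_2,\dots,\pm e_d\}$, on whose interior $\eta=\zeta$. If the interior contains particles, ring successively the clocks leading from the last of them to the end of the path. This moves the final discrepancy one step back. If the interior is nonempty and vacant, ring the first clock, which moves the initial discrepancy one step forward. By iteration, with positive probability the two discrepancies are one step apart at time $1$. So $A\equiv0$ implies that $\eta\le\zeta$ or $\zeta\le\eta$ almost surely.

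Decompose the coupling into extremal invariant measures. Almost every component is carried by $\{\eta\le\zeta\}$ or by $\{\zeta\le\eta\}$, and has extremal marginals. By uniqueness of the decomposition, the second marginal is almost surely $\mu'$, and the first is distributed as the components of $\mu$.
\end{proof}

\begin{lem}\label{vert}
Suppose $\nu(Lf)\le\nu(f)$ for all local $f\ge0$. Let $\chi'=\chi+\nabla^+\rho$, so that $\chi'(z)=\nu(\eta(z)=0,\eta(z+e_1)=1)$. Then
$$
a(z)\le C\sum_{|z'-z|\le1}\big(\chi(z')+\chi'(z')\big).
$$
\end{lem}
\begin{proof}
Let $e=\pm e_i$, $i\ge2$, and $f=\eta(z-e_1)(1-\eta(z))$. Then
$$
Lf\ge s(e)\,\eta(z-e_1)\eta(z)(1-\eta(z+e))-Cf .
$$
Hence $\nu(\eta(z)=1,\eta(z+e)=0)\le\chi'(z-e_1)+C\chi(z-e_1)$.
\end{proof}

\section{Existence and uniqueness of $v$-profile measures}\label{secA}

\begin{prop}\label{nec}
If an invariant $v$-profile measure exists, then $v_1>0$.
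\end{prop}
\begin{proof}
Regard $\rho$ and $\chi$ as continuous functions of $\xi=\langle v,z\rangle$, interpolating linearly if $\langle v,\Z^d\rangle$ is discrete. By \eqref{cont}, for all real $\xi$,
$$
\sum_zs(z)\big(\rho(\xi+\langle v,z\rangle)-\rho(\xi)\big)=\gamma\big(\chi(\xi)-\chi(\xi-v_1)\big).
$$
Integration from $-\infty$ gives $\sum_zs(z)\int_\xi^{\xi+\langle v,z\rangle}\rho=\gamma\int_{\xi-v_1}^\xi\chi$. Pairing $z$ with $-z$ and integrating over $\xi\in\R$, we get
\begin{equation}\label{sumrule}
\frac12\sum_zs(z)\langle v,z\rangle^2=\gamma v_1\int_\R\chi(\xi)\,d\xi,
\end{equation}
where the right side is $0$ if $v_1=0$. If $v_1\le0$, both sides vanish. Then $v=v_1e_1$ with $v_1<0$, and $\chi\equiv0$. The latter gives $\rho(z)\le\rho(z+e_1)$ for all $z$, which contradicts the limits of $\rho$.
\end{proof}

For the rest of this section fix $v=(1,b)$, $b\in\R^{d-1}$. Constants depend only on $p$ and $b$. For $c\in\R$ let $\nu^c$ be the product measure with density $(0\vee(\langle v,z\rangle+c))\wedge1$ at $z$. Then $\tau_z\nu^c=\nu^{c+\langle v,z\rangle}$. We write $\rho_t(c),\chi_t(c)$ for the values at the origin under $\nu^cT_t$, and $\rho^\eps(c),\chi^\eps(c),a^\eps(c)$ for those under $\nu^cG_\eps$, $0<\eps\le1$. The values at $z$ are obtained by replacing $c$ with $c+\langle v,z\rangle$. Define the {\it height} of the line $y$, and its centered version, by
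$$
H_y(\eta)=\sum_{x\le0}\eta(x,y)-\sum_{x>0}(1-\eta(x,y)),\qquad\widehat H_y=H_y-\langle b,y\rangle-c .
$$
By \eqref{cont} and Gronwall's inequality, $\rho_t(c)\le Ce^{Ct+c}$ and $1-\rho_t(c)\le Ce^{Ct-c}$. So these sums converge in $L^2(\nu^cT_t)$, and the norm of $\widehat H_y$ is bounded in $y$, locally uniformly in $t$. Jumps within a line do not change $H$, and $\sum_zzs(z)=0$. Therefore $LH_y=(\Delta H)_y$. Since affine functions are $\Delta$-harmonic,
\begin{equation}\label{mart}
\sum_yg_{r-t}(y)\widehat H_y(\eta_t),\qquad0\le t\le r,
\end{equation}
is a square integrable martingale. It has mean zero, so $\nu^cT_t(H_y)=\langle b,y\rangle+c$. For $c\le c'$ it follows that
\begin{equation}\label{lip}
\nu^cT_t\le\nu^{c'}T_t,\qquad0\le\rho_t(c')-\rho_t(c)\le c'-c .
\end{equation}

\begin{lem}\label{bounds}
There are $B,C$ such that for all $c$, $\eps$, $y$ and $T\ge0$:
\begin{itemize}
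\item[(i)] $a^\eps(c)\le C(\rho^\eps(c+B)-\rho^\eps(c-B))$. In particular, $\sum_xa(x,y)\le C$ under $\nu^cG_\eps$.
\item[(ii)] $\nu^cG_\eps\big((P_T\widehat H)_0^2\big)\le C\sum_{y'}g_T(y')^2$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Under $\nu^\xi T_t$, the mean of $\sum_{x\le0}\eta(x,0)$ is $\sum_{x\le0}\rho_t(\xi+x)$. It is at least $0\vee\nu^\xi T_t(H_0)=0\vee\xi$, with equality for $t=0$. Integrating over $\xi\in[c-1,c]$ shows that $N_t(c):=\int_{-\infty}^c\rho_t\ge N_0(c)$. By \eqref{cont},
$$
\partial_tN_t(c)=\sum_zs(z)\big(N_t(c+\langle v,z\rangle)-N_t(c)\big)-\gamma\int_{c-1}^c\chi_t .
$$
As $s$ is symmetric and $\rho_t$ increases, the sum is at most $C(\rho_t(c+B)-\rho_t(c-B))$. The integral of the left side against $\eps e^{-\eps t}dt$ is nonnegative. Hence
$$
\int_{c-1}^c\chi^\eps\le C\big(\rho^\eps(c+B)-\rho^\eps(c-B)\big).
$$
An ordered coupling gives $\chi^\eps(c)\le\chi^\eps(\xi)+\rho^\eps(c)-\rho^\eps(\xi)$ for $\xi\le c$. So the same bound holds for $\chi^\eps(c)$, and by \eqref{abel} and Lemma \ref{vert} for $a^\eps(c)$, with larger $B$ and $C$.

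(ii) Use \eqref{mart} with $r=t+T$. Initially the $\widehat H_y$ are independent with variance at most $1/4$. So the initial value has second moment at most $\sum_yg_T(y)^2$. The expected quadratic variation up to time $t$ is
$$
\int_0^t\sum_{z,z'}s(z'-z)\big(g_{T+t-t'}(y')-g_{T+t-t'}(y)\big)^2\,\nu^cT_{t'}\big(\eta(z)=1,\eta(z')=0\big)\,dt' .
$$
Integrate this against $\eps e^{-\eps t}dt$. By Fubini's theorem and (i), the result is at most
$$
C\int_T^\infty\sum_yg_r(y)(-\Delta g_r)(y)\,dr=\frac C2\sum_yg_T(y)^2 .
$$
\end{proof}

These bounds still allow a line to contain a long full block followed by a long empty one. The next lemma excludes this, because such a pattern creates many particle-hole pairs.

\begin{lem}\label{tight}
$\displaystyle\lim_{R\to\infty}\limsup_{\eps\to0}\big(\rho^\eps(-R)+1-\rho^\eps(R)\big)=0$.
\end{lem}
\begin{proof}
{\bf Step 1)} Let $M$ be large, $w=w_M$, $\lambda=\lambda_M$, $Z=\sum_yw(0,y)$ and $\theta(z)=1_{\{x>0\}}$. Start the basic coupling from a fixed $\eta$ and from $\zeta$ with the Bernoulli law of density $1/2$, which is invariant. In this step $\rho,\chi,a$ refer to $\eta_t$. Put
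$$
\Psi(t)=\sum_zw\big(\theta u^++(1-\theta)u^-\big).
$$
We have $u^+-u^-=\rho-\frac12$ and $J^+-J^-=\gamma(\chi-\frac14)$. So \eqref{disc} and \eqref{weight} give
\begin{align*}
\Psi'\le{}&\lambda\Psi+CZM^{-2}+\gamma\sum_yw(1,y)\big(\chi(0,y)-\tfrac14\big)\\
&+\sum_{z,z':\,x\le0<x'}s(z'-z)\Big(w(z')\big(\rho(z)-\tfrac12\big)-w(z)\big(\rho(z')-\tfrac12\big)\Big).
\end{align*}
In the last sum, $|w(z')-w(z)|\le Cw(z)/M$, and $|\rho(z)-\rho(z')|$ is at most the sum of $a$ along a shortest lattice path from $z$ to $z'$. Therefore, for large $M$,
$$
\Psi'\le\lambda\Psi-\frac\gamma8Z+C\sum_{z:\,|x|\le\ell}w(z)a(z).
$$
Integrating against $\lambda e^{-\lambda t}dt$, we find that
\begin{equation}\label{create}
\lambda\sum_zw(z)\,|\eta(z)-1_{\{x\le0\}}|\le\frac{\gamma Z}{16}\quad\Longrightarrow\quad\sum_{z:\,|x|\le\ell}w(z)a(z)\ge\frac ZC\ \text{ under }\delta_\eta G_\lambda .
\end{equation}

{\bf Step 2)} Let $E_M$ be the event that line $0$ contains $M^3$ consecutive ones, followed by at most $M$ arbitrary sites, followed by $M^3$ consecutive zeros. We claim that for large $M$,
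\begin{equation}\label{EM}
\nu^0G_\eps(E_M)\le CM^{-1/2}\qquad\text{if }\eps\le\lambda_M/2 .
\end{equation}
Let $Y=\sum_yw(0,y)\sum_x|\eta(x,y)-\eta(x,0)|$. By Lemma \ref{bounds}(i), its mean is at most $C\sum_yw(0,y)|y|\le CMZ$. So $\{Y>M^{3/2}Z\}$ has probability at most $CM^{-1/2}$.

Suppose $\eta\in E_M$ and $Y\le M^{3/2}Z$. Let $x_0$ be one of the last $M$ sites of the block of ones. For $\eta(\cdot+x_0e_1)$, the sum on the left of \eqref{create} is at most $3MZ+M^{3/2}Z$. So \eqref{create} applies when $M$ is large. Summing over $x_0$ gives
$$
MZ\le C\sum_yw(0,y)\sum_xa(x,y)\qquad\text{under }\delta_\eta G_\lambda .
$$
By \eqref{abel}, $\nu^0G_\eps G_\lambda(f)\le2\nu^0G_\eps(f)$ for $f\ge0$. Hence, by Lemma \ref{bounds}(i), the integral of the right side with respect to $\nu^0G_\eps(d\eta)$ is at most $CZ$. This proves \eqref{EM}.

{\bf Step 3)} Let $K$ be a large integer, $M_1=K$, $M_{j+1}=KM_j^3$ and $n=M_K^3$. Split line $0$ into maximal constant runs. It begins with an infinite run of zeros and ends with an infinite run of ones. By Lemma \ref{bounds} and \eqref{EM}, for small $\eps$ the following holds outside an event of probability $CK^{-1/2}$: there are fewer than $K$ finite runs, $|H_0|\le K$, and none of $E_{M_1},\dots,E_{M_K}$ occurs.

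In that case one of the $K$ disjoint intervals $[M_j/K,M_j^3)$ contains no length of a run. Suppose a run of at least $n$ ones lay to the left of a run of at least $n$ zeros. Then, among the runs of length at least $M_j^3$, some run of ones would be followed by a run of zeros. The shorter runs between them would have total length at most $M_j$, so $E_{M_j}$ would occur. Hence all runs of at least $n$ zeros precede all runs of at least $n$ ones.

So line $0$ differs from some $1_{\{x>x_0\}}$ in at most $Kn$ sites. Then $|H_0+x_0|\le Kn$, and the line differs from $1_{\{x>0\}}$ in at most $3Kn$ sites. Since $\rho^\eps$ increases, for integers $R\ge1$,
$$
\rho^\eps(-R)+1-\rho^\eps(R)\le\frac1R\sum_{x=1}^R\big(\rho^\eps(-x)+1-\rho^\eps(x)\big)\le\frac{3Kn}R+CK^{-1/2}.
$$
Let $\eps\to0$, then $R\to\infty$, then $K\to\infty$.
\end{proof}

\begin{prop}\label{exist}
There are invariant $v$-profile measures $\mu_{b,c}$, $c\in\R$, which are increasing and weakly continuous in $c$ and satisfy $\tau_z\mu_{b,c}=\mu_{b,c+\langle v,z\rangle}$. The density at each site is $1$-Lipschitz in $c$. Under $\mu_{b,c}$, each line differs from $1_{\{x>0\}}$ in finitely many sites, and
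\begin{equation}\label{props}
\sum_xa(x,y)\le C,\qquad\mu_{b,c}(H_y)=\langle b,y\rangle+c,\qquad\mu_{b,c}\big((P_T\widehat H)_0^2\big)\le C\sum_{y'}g_T(y')^2 .
\end{equation}
\end{prop}
\begin{proof}
Choose $\eps_n\to0$ such that $\nu^cG_{\eps_n}$ converges for all rational $c$. By \eqref{lip} it converges for all $c$. The limits $\mu_{b,c}$ are invariant and have the stated monotonicity, continuity and translation properties. So they are $v$-homogeneous, and by Lemma \ref{tight} they are $v$-profile measures.

By Lemma \ref{bounds}(i), under $\nu^cG_\eps$ the probability that line $0$ differs from $1_{\{x>0\}}$ at some $|x|>R$ is at most
$$
C\big(\rho^\eps(c-R+B)+1-\rho^\eps(c+R-B)\big).
$$
By Lemma \ref{tight} and translation, the laws of each line under $\nu^cG_{\eps_n}$ are therefore tight on the countable discrete set of finite modifications of $1_{\{x>0\}}$. So the finite-dimensional laws of $H$ converge. The $\widehat H_y$ are uniformly bounded in $L^2$ by Lemma \ref{bounds}(ii) with $T=0$. Thus the means and the bounds of Lemma \ref{bounds} pass to the limit.
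\end{proof}

\begin{lem}\label{shift}
\begin{itemize}
\item[(i)] Let $f\ge0$ be bounded on $\Z^d$, and put $f_R(y)=\sum_{x:\,|\langle v,z\rangle|\le R}f(z)$. Suppose $\liminf_{T\to\infty}P_Tf_R(0)=0$ for all $R$. Then there are $z_n$ with $\langle v,z_n\rangle\to0$ and $f(z_n+z)\to0$ for all $z$.
\item[(ii)] Let $\overline\mu$ be an invariant coupling of two $v$-profile measures. Then there are $z_n$ with $\langle v,z_n\rangle\to0$ such that $\tau_{z_n}\overline\mu$ converges to an invariant coupling of the same two measures with $A\equiv0$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Otherwise there is $n$ with $\sum_{|z|\le n}f(z'+z)\ge1/n$ whenever $|\langle v,z'\rangle|<1/n$. By compactness of $\R/\Z$, every line is within a bounded distance of a line containing such a $z'$. So $\inf P_1f_R>0$ for some $R$. But $P_Tf_R(0)\ge\inf P_1f_R$ for $T\ge1$, a contradiction.

(ii) By the profile property, $\delta_R:=\sup\{u(z):|\langle v,z\rangle|\ge R\}\to0$. Summing \eqref{disc} over the sites of one line with $|\langle v,z\rangle|\le R'$ gives
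$$
2A_R\le2A_{R'}\le\Delta u_{R'}+C\delta_{R'-C},\qquad R'\ge R .
$$
Since $u_{R'}$ is bounded, $\frac1T\int_0^TP_t\Delta u_{R'}\,dt\to0$. Letting $R'\to\infty$ afterwards, we see that (i) applies to $f=A$. Pass to a subsequence along which $\tau_{z_n}\overline\mu$ converges. The limit has the same marginals by $v$-homogeneity.
\end{proof}

\begin{theo}\label{mainA}
Assume {\bf (H)}. An invariant $v$-profile measure exists if and only if $v_1>0$. For $v=(1,b)$ the measures $\mu_{b,c}$, $c\in\R$, are extremal invariant measures, and the invariant $v$-profile measures are exactly their mixtures. Different pairs $(b,c)$ give different measures.
\end{theo}
\begin{proof}
The first and the last assertion follow from Propositions \ref{nec} and \ref{exist}.

{\bf Step 1)} We show that $\mu=\mu_{b,c}$ is extremal. Let $\overline\mu$ be a limit point of $(\mu\otimes\mu)G_\eps$ as $\eps\to0$. For $c'\le c''$, couple $\mu_{b,c'}\otimes\mu_{b,c'}$ and $\mu_{b,c''}\otimes\mu_{b,c''}$ in an ordered way, and run all four configurations with the same clocks. The probabilities of a discrepancy at the origin for the two pairs differ by at most $2(c''-c')$ at all times. Hence under $\overline\mu$,
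\begin{equation}\label{ulip}
|u(z)-u(z')|\le2|\langle v,z-z'\rangle| .
\end{equation}
By \eqref{ulip}, the coupling obtained from $\overline\mu$ in Lemma \ref{shift}(ii) has the same function $u$. By the proof of Lemma \ref{order}, it is carried by ordered pairs. So \eqref{props} yields
$$
\sum_yg_T(y)\sum_xu(x,y)=\mathrm E\big|(P_T\widehat H)_0(\eta)-(P_T\widehat H)_0(\zeta)\big|\longrightarrow0\quad\text{as }T\to\infty .
$$
Lemma \ref{shift}(i) and \eqref{ulip} give $u\equiv0$.

Now let $\mu=\frac12(\mu_1+\mu_2)$ with $\mu_1,\mu_2$ invariant. The coupling $(\mu_1\otimes\mu_2)G_\eps$ of $\mu_1$ and $\mu_2$ has density at most $4$ with respect to $(\mu\otimes\mu)G_\eps$. So it has a limit point carried by the diagonal, and $\mu_1=\mu_2$.

{\bf Step 2)} Let $\mu$ be any invariant $v$-profile measure. Apply Lemmas \ref{shift}(ii) and \ref{order} to an invariant coupling of $\mu$ and $\mu_{b,c}$. Then almost every extremal component $\mu'$ of $\mu$ is comparable with $\mu_{b,c}$ for all rational $c$. Let $c^*$ be the supremum of the rational $c$ with $\mu_{b,c}\le\mu'$. If $c^*$ is finite, then $\mu'=\mu_{b,c^*}$ by continuity. Otherwise $\mu'$ is the point mass at the empty or at the full configuration, and such components have weight zero by the profile property. Conversely, mixtures of the $\mu_{b,c}$ over $c$ are $v$-profile measures by dominated convergence.
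\end{proof}

\section{Uniqueness without homogeneity in case of recurrence}\label{secB}
In this section $d\le3$, so that the transversal walk is recurrent. We consider invariant measures $\mu$ that satisfy
$$
\liminf_{n\to\infty}\frac1n\sum_{x=1}^n\big(\rho(-x,0)+1-\rho(x,0)\big)=0.\leqno{\bf(P)}
$$
This holds in particular if $\rho(x,0)$ tends to $0$ as $x\to-\infty$ and to $1$ as $x\to\infty$. Constants may now depend on $\mu$ and on the translation under consideration.

\begin{lem}\label{birk}
Let $\mu$ be extremal invariant, satisfy {\bf (P)}, and be comparable with all its translates. Then $\mu=\mu_{b,c}$ for some $(b,c)$.
\end{lem}
\begin{proof}
By {\bf (P)}, $\mu\le\tau_{e_1}\mu$. The limits $\rho(\pm\infty,y)$ are $\Delta$-harmonic by \eqref{rowsum}, hence constant, hence equal to $1$ and $0$. So $\tau_{ne_1}\mu$ tends to the point mass at the full, respectively empty, configuration as $n\to\pm\infty$. Since any two translates are comparable, for each $z_0$ there is $n$ with $\tau_{-ne_1}\mu\le\tau_{z_0}\mu\le\tau_{ne_1}\mu$. Therefore the terms of
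$$
\Gamma_{z_0}(y)=\sum_x\big(\rho((x,y)+z_0)-\rho(x,y)\big)
$$
have one sign, and $|\Gamma_{z_0}|\le n$. Since $\chi$ vanishes at both ends of each line, \eqref{cont} gives $\Delta\Gamma_{z_0}=0$. So $\Gamma_{z_0}$ is a constant. It is additive in $z_0$ and $\Gamma_{e_1}=1$. Hence $\Gamma_{z_0}=\langle v,z_0\rangle$ for some $v=(1,b)$.

An ordered coupling of $\tau_z\mu$ and $\tau_{z'}\mu$ now shows that
$$
\big|\mu(\eta\equiv1\text{ on }z+I)-\mu(\eta\equiv1\text{ on }z'+I)\big|\le\#I\cdot|\langle v,z-z'\rangle|,
$$
and that $\rho$ is an increasing function of $\langle v,z\rangle$. Thus $\mu$ is a $v$-profile measure, and Theorem \ref{mainA} applies.
\end{proof}

\begin{theo}\label{mainC}
Assume {\bf (H)} and $d\le3$. The extremal invariant measures satisfying {\bf (P)} and $\sup_y\sum_x\chi(x,y)<\infty$ are exactly the $\mu_{b,c}$.
\end{theo}
\begin{proof}
The $\mu_{b,c}$ have these properties by Section \ref{secA}. Conversely, let $\mu$ have them, and start the basic coupling from $(\eta,\eta(\cdot+z_0))$ with $\eta\sim\mu$. Let $U_t(y)=\sum_xu_t(x,y)$. By Lemma \ref{vert}, $\sup U_0<\infty$. For $U^n_t(y)=\sum_xe^{-|x|/n}u_t(x,y)$, \eqref{disc} gives
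\begin{equation}\label{Un}
\partial_tU^n\le\Delta U^n+\frac Cn\sup U^n-2\sum_xe^{-|x|/n}A(x,\cdot).
\end{equation}
So $\sup U_t^n\le e^{Ct/n}\sup U_0$, and hence $\sup U_t\le\sup U_0$. Applying $G_\eps$, letting $\eps\to0$ and using Fatou's lemma, we obtain an invariant coupling of $\mu$ and $\tau_{z_0}\mu$ with bounded $U$. For this coupling, \eqref{Un} with $n\to\infty$ gives
$$
\Delta U\ge2\sum_xA(x,\cdot)\ge0 .
$$
Thus $\sup U-U$ is a bounded excessive function of the transversal walk. By recurrence it is constant, so $A\equiv0$. Apply Lemmas \ref{order} and \ref{birk}.
\end{proof}

From now on $d=2$, and we remove the bound on $\chi$. First, {\bf (P)} propagates from one line to parabolic boxes. Note that $\sum_zw_M(z)$ is of order $M^3$.

\begin{lem}\label{harnack}
If $\mu$ is invariant and satisfies {\bf (P)}, then $\liminf_{M\to\infty}M^{-3}\sum_zw_M(z)a(z)=0$.
\end{lem}
\begin{proof}
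Let $n\to\infty$ along a sequence realizing {\bf (P)}. We may assume that $\rho(\lfloor nx\rfloor,\lfloor\sqrt ny\rfloor)$ and $\chi(\lfloor nx\rfloor,\lfloor\sqrt ny\rfloor)$ converge weak$^*$ in $L^\infty(\R^2)$, to $\overline\rho$ and $\overline\chi$. With $\kappa=\frac12\sum s(x,y)y^2>0$, \eqref{cont} gives
$$
\kappa\,\partial_y^2\overline\rho=\gamma\,\partial_x\overline\chi\ \text{ in distributions},\qquad0\le\overline\chi\le\overline\rho\wedge(1-\overline\rho).
$$
For $R_n=\sum_{x=-n}^{-1}\rho(x,\cdot)$ and $t>0$, \eqref{rowsum} gives $P_{tn}R_n(0)\le o(n)+Ctn$. By the local central limit theorem, the average of $\int_{-1}^0\overline\rho(x,y)dx$ over $|y|\le\sqrt t$ is therefore at most $Ct$.

Let $K>0$, $0<\delta<1/2$, and put
$$
\Phi(x)=e^{-Kx}\Big(\big(0\vee\tfrac{x+1}\delta\big)\wedge1\Big),\qquad F(y)=\int\Phi(x)\overline\rho(x,y)\,dx .
$$
Then $\kappa F''=-\gamma\int\Phi'\overline\chi\,dx$ is bounded, so $F$ has a $C^1$ version. The preceding paragraph, with $t\to0$, gives $F(0)\le\int_0^\infty\Phi=1/K$. Since $-\Phi'\le K\Phi$, we have $\kappa F''\le\gamma KF$. Gronwall's inequality for the even function $F(y)+F(-y)$ yields, for almost every $y$,
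$$
e^{K\delta}\int_{-1+\delta}^{-\delta}\overline\rho(x,y)\,dx\le F(y)\le\frac2K\cosh\big(y\sqrt{\gamma K/\kappa}\big).
$$
Letting $K\to\infty$ and then $\delta\to0$, we get $\overline\rho=0$ a.e. on $(-1,0)\times\R$. The same argument for $1-\overline\rho(-x,y)$ gives $\overline\rho=1$ a.e. on $(0,1)\times\R$.

Now $a(z)\le2\rho(z)+\rho(z+e_1)+\rho(z+e_2)$, and the same holds with $1-\rho$ in place of $\rho$. For fixed $k$ and $M=\lfloor\sqrt n/k\rfloor$, it follows that $\limsup M^{-3}\sum w_Ma\le Ce^{-k^2}$ along our sequence. Let $k\to\infty$.
\end{proof}

A {\it bond} is a pair $\beta=\{z,z'\}$ with $p(z'-z)+p(z-z')>0$. Let
$$
\mathcal D_\beta=\int\Big(\sqrt{d\mu}-\sqrt{d(\pi_\beta\mu)}\Big)^2\le2
$$
be the squared Hellinger distance between $\mu$ and its image under $\pi_\beta$. We need to control this quantity for the whole configuration, and not only for a finite marginal. For this reason we run the argument of \cite{HS} with conditional entropies.

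\begin{lem}\label{entropy}
Let $\mu$ be invariant and $Q_M=[-M^2,M^2]\times[-M,M]$. Then $\sum_{\beta\subset Q_M}\mathcal D_\beta\le CM$.
\end{lem}
\begin{proof}
{\bf Step 1)} Fix a finite box $\Lambda$. Let $h(\nu)=\mathrm{Ent}_\nu(\eta_\Lambda\mid\eta_{\Lambda^c})$ be the conditional Shannon entropy, and let $h_2$ be the binary entropy function. The functional $h$ is concave, takes values in $[0,\#\Lambda]$, and satisfies
$$
h((1-\delta)\nu+\delta\nu')\le(1-\delta)h(\nu)+\delta h(\nu')+h_2(\delta).
$$
Splitting off the common part of two measures at total variation distance $\delta$, we see that their values of $h$ differ by at most $\delta\#\Lambda+h_2(\delta)$.

Construct the process by applying at Poisson times the maps $\sigma=\pi_{\{z,z'\}}$, with rate $r_\sigma=s(z'-z)$, and the maps $\sigma=\sigma_z$, with rate $r_\sigma=\gamma$. Here $\sigma_z$ moves a particle from $z$ to $z+e_1$ if possible. Let $\Sigma$ be the finite set of those maps whose bond meets $\Lambda$, and put
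$$
\mu_t=\mu+t\sum_{\sigma\in\Sigma}r_\sigma(\sigma\mu-\mu).
$$
With probability $1-O(t^2)$, at most one map of $\Sigma$ is applied during $[0,t]$, and if one is, no other map involving one of its two sites is applied. It may then be applied first. So $\mu=\mu T_t$ is within total variation distance $O(t^2)$ of the law obtained from $\mu_t$ by running only the clocks outside $\Sigma$ for time $t$. Those clocks act on $\eta_{\Lambda^c}$ alone, with independent randomness, and so cannot decrease $h$. Hence $h(\mu_t)\le h(\mu)+o(t)$.

For $0<\delta\le1$ let
$$
q_\sigma(\delta)=\delta^{-1}\big(h(\mu+\delta(\sigma\mu-\mu))-h(\mu)\big).
$$
By concavity, $h(\mu_t)-h(\mu)\ge t\sum_\sigma r_\sigma q_\sigma(\delta)$ for small $t$, and $q_\sigma(\delta)$ increases to a limit $q_\sigma\ge q_\sigma(1)$ as $\delta\downarrow0$. Thus
\begin{equation}\label{balance}
\sum_{\sigma\in\Sigma}r_\sigma q_\sigma\le0 .
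\end{equation}

{\bf Step 2)} Suppose the bond $\beta$ of $\sigma$ lies in $\Lambda$, and let $f$ be the conditional law of $\eta_\Lambda$ given $\eta_{\Lambda^c}$. By monotone convergence,
$$
q_\sigma=\mathrm E\sum_\omega f(\omega)\log\frac{f(\omega)}{f(\sigma\omega)} .
$$
The inequality $\alpha\log(\alpha/\alpha')\ge(\sqrt\alpha-\sqrt{\alpha'})^2+\alpha-\alpha'$ gives
$$
q_{\pi_\beta}\ge\mathcal D_\beta,\qquad q_{\sigma_z}\ge\tfrac12\mathcal D_{\{z,z+e_1\}}+\rho(z)-\rho(z+e_1).
$$

Next suppose $\beta=\{z,z'\}$ with $z\in\Lambda$ and $z'\notin\Lambda$. Let $\mathcal F$ be generated by the sites outside $\Lambda\cup\{z'\}$. Then
$$
h=\mathrm{Ent}(\eta_{\Lambda\setminus\{z\}}\mid\mathcal F)+\mathrm{Ent}(\eta_\beta\mid\eta_{\beta^c})-\mathrm{Ent}(\eta(z')\mid\mathcal F).
$$
The map $\sigma$ does not change the first term, so $q_\sigma\ge q_\sigma(1)\ge-3\log2$. If $\sigma=\pi_\beta$, it does not change the second term either. In that case $q_\sigma(1)=\mathrm E[h_2(\alpha')-h_2(\alpha)]$, where $\alpha=\mu(\eta(z)=1\mid\mathcal F)$ and $\alpha'=\mu(\eta(z')=1\mid\mathcal F)$. Since $\vartheta\mapsto h_2(\sin^2\vartheta)$ is Lipschitz,
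$$
|h_2(\alpha')-h_2(\alpha)|^2\le C\Big((\sqrt\alpha-\sqrt{\alpha'})^2+(\sqrt{1-\alpha}-\sqrt{1-\alpha'})^2\Big).
$$
The mean of the bracket is the squared Hellinger distance between the restrictions of $\mu$ and $\pi_\beta\mu$ to the $\sigma$-algebra generated by $\mathcal F$ and $\eta(z)$. It is at most $\mathcal D_\beta$. So $q_{\pi_\beta}\ge-C\sqrt{\mathcal D_\beta}$.

{\bf Step 3)} Take $\Lambda=\Lambda_n=[-M^2,M^2]\times[-n\ell,n\ell]$ and $D_n=\sum_{\beta\subset\Lambda_n}\mathcal D_\beta$. The terms $\rho(z)-\rho(z+e_1)$ telescope along each line. At most $Cn$ bonds meeting $\Lambda_n$ have an endpoint with $|x|>M^2$. The other bonds leaving $\Lambda_n$ lie in $\Lambda_{n+1}$, carry only exchanges, and number at most $CM^2$. So \eqref{balance} and the Cauchy--Schwarz inequality give
$$
D_n\le C_0n+C_0M\sqrt{D_{n+1}-D_n}.
$$
Assume $D_M\ge4C_0M$, as otherwise we are done. For $M\le n\le2M$ we then have $D_n^2\le4C_0^2M^2(D_{n+1}-D_n)$. Since $D_{n+1}-D_n\le CM^2$, this also gives $D_n\le CM^2$. Hence
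$$
\frac1{D_n}-\frac1{D_{n+1}}\ge\frac1{4C_0^2M^2+D_n}\ge\frac1{CM^2}.
$$
Summing over $M\le n\le2M$ gives $D_M\le CM$.
\end{proof}

\begin{lem}\label{hybrid}
Let $\mu$ be any probability measure and $e\in\{e_1,e_2\}$. There is a coupling of $\mu$ and $\tau_e\mu$ with
$$
u(z)\le\sqrt{\mathcal D_{\{z,z+e\}}\,a(z)}\qquad\text{for all }z .
$$
\end{lem}
\begin{proof}
For $\beta=\{z,z+e\}$, the measures $\mu$ and $\pi_\beta\mu$ agree on $\{\eta(z)=\eta(z+e)\}$. By the Cauchy--Schwarz inequality, their total variation distance $t_z$ is at most $\sqrt{\mathcal D_\beta a(z)}$.

List the sites $z_1,\dots,z_n$ of a finite box $\Lambda$ in nonincreasing order of $\langle e,z\rangle$. For $0\le k\le n$ put $\iota_k(z_i)=z_i+e$ if $i\le k$, and $\iota_k(z_i)=z_i$ if $i>k$. Let $\nu_k$ be the law of $\eta\circ\iota_k\in\{0,1\}^\Lambda$ under $\mu$. Then $\nu_0$ and $\nu_n$ are the marginals of $\mu$ and $\tau_e\mu$ on $\Lambda$.

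On $\Lambda\setminus\{z_k\}$, the maps $\iota_{k-1}$ and $\iota_k$ agree and avoid both $z_k$ and $z_k+e$. So $\nu_k$ is the law of $\eta\circ\iota_{k-1}$ under $\pi_{\{z_k,z_k+e\}}\mu$. Thus $\nu_{k-1}$ and $\nu_k$ are at total variation distance at most $t_{z_k}$, and they have the same marginal on $\Lambda\setminus\{z_k\}$. Couple them identically off $z_k$ and, given these values, optimally at $z_k$. Then they differ only at $z_k$, with probability at most $t_{z_k}$. Gluing the $n$ couplings gives a coupling of $\nu_0$ and $\nu_n$ with $u(z)\le t_z$ on $\Lambda$. Take a limit point as $\Lambda\uparrow\Z^2$.
\end{proof}

\begin{theo}\label{mainB}
Assume {\bf (H)} and $d=2$. An invariant measure satisfies {\bf (P)} if and only if it is a mixture of the measures $\mu_{b,c}$, $(b,c)\in\R^2$. In particular, every extremal invariant measure satisfying {\bf (P)} is $v$-homogeneous for some $v$.
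\end{theo}
\begin{proof}
Such mixtures satisfy {\bf (P)} by dominated convergence. Conversely, by Fatou's lemma {\bf (P)} passes to almost every extremal component. So let $\mu$ be extremal and satisfy {\bf (P)}, and fix $z_0$.

A bond $\{z,z+e_i\}$ that is not contained in $Q_{jM}$ has $w_M(z)\le e^{-j}$. Hence Lemma \ref{entropy} gives $\sum_{z,i}w_M(z)\mathcal D_{\{z,z+e_i\}}\le CM$. Glue translates of the couplings of Lemma \ref{hybrid} along a lattice path from $0$ to $z_0$. This gives a coupling $\overline\nu$ of $\mu$ and $\tau_{z_0}\mu$, independent of $M$. By the Cauchy--Schwarz inequality, its discrepancy probabilities $u_0$ satisfy
$$
\sum_zw_Mu_0\le C\Big(M\sum_zw_Ma\Big)^{1/2}.
$$
Run the basic coupling from $\overline\nu$. By \eqref{disc} and \eqref{weight},
$$
\frac d{dt}\sum_zw_Mu\le\lambda_M\sum_zw_Mu-2\sum_zw_MA .
$$
Therefore, under $\overline\nu G_{\lambda_M}$,
$$
2\sum_zw_MA\le\lambda_M\sum_zw_Mu_0\le C\Big(M^{-3}\sum_zw_Ma\Big)^{1/2}.
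$$
By Lemma \ref{harnack}, the right side tends to $0$ along a sequence $M\to\infty$, while $w_M(z)\to e^{-1}$ for each $z$. A limit point of $\overline\nu G_{\lambda_M}$ along this sequence is thus an invariant coupling of $\mu$ and $\tau_{z_0}\mu$ with $A\equiv0$. By Lemma \ref{order}, $\mu$ is comparable with all its translates, and Lemma \ref{birk} gives $\mu=\mu_{b,c}$.
\end{proof}

\section{Examples and further remarks}

\begin{exam}\rm
Let $d=2$, $p(e_1)=q+\gamma$, $p(-e_1)=q\ge0$ and $p(\pm e_2)=r>0$, with no other jumps. Under $\mu_{b,c}$, the net current from line $y$ to line $y+1$ is
$$
r\,\mu_{b,c}(H_y-H_{y+1})=-rb .
$$
So $\mu_{b,c}$ is not reversible if $b\ne0$. By \eqref{sumrule},
$$
\int_0^1\mu_{b,c}\Big(\sum_x\eta(x,0)(1-\eta(x+1,0))\Big)\,dc=\frac{q+rb^2}\gamma .
$$
For $q=b=0$, the measure $\nu^c$ is already invariant, and $\mu_{0,c}=\nu^c$. With $\gamma=r=1/3$, this is the example in \cite[Section 1]{BL}.
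\end{exam}

\begin{exam}\rm
For $b\ne0$, the measure $\mu_{b,c}$ is not a product measure. Indeed, if $\rho(z)=0$, then invariance gives $\rho(z\pm e_i)=0$ for $i\ge2$. Iterating this in a direction with $v_i\ne0$ contradicts the profile property. So $\rho>0$, and likewise $\rho<1$. By \cite[Theorems 2 and 3]{BL}, an invariant product measure with $0<\rho<1$ has $\rho(z)/(1-\rho(z))$ proportional to $e^{\langle v',z\rangle}$, where $p(z)=e^{\langle v',z\rangle}p(-z)$ whenever $\langle v',z\rangle\ne0$. Taking $z=e_i$ shows that $v'_i=0$ for $i\ge2$. So its density does not depend on $y$, unlike that of $\mu_{b,c}$.
\end{exam}

\begin{rem}\rm
(i) Theorem \ref{mainA} applies to the family obtained from any sequence $\eps_n\to0$ in Proposition \ref{exist}, and the mean height identifies $c$. Hence $\nu^cG_\eps\to\mu_{b,c}$ as $\eps\to0$, without passing to a subsequence.

(ii) The symmetry in {\bf (H)} makes the transversal motion of both heights and discrepancies linear. If $p$ is asymmetric in two independent directions, then \eqref{mart} and \eqref{Un} acquire nonlinear terms that our estimates do not control. For such kernels, existence in all directions with $\langle m,v\rangle>0$ remains open.
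\end{rem}

\end{document}
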